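# Rank-Two Para-fusion Categories of $\mathbb Z_N$-parafermionic CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unitary $\mathbb Z_N$ para-fusion categories with a single nontrivial simple line, of $m$-type or of any $q_M$-type. For every $N$ and every parafermionic statistics, we classify up to equivalence all those that are multiplicity-free, and all those whose squared quantum dimension is an integer. There are six families, the first of which contains the para-condensed Tambara–Yamagami categories. Apart from duality lines, a multiplicity-free solution of the para-pentagon equations has dimension $\frac{1+\sqrt5}2$, $2$, $1+\sqrt2$, $3$ or $2+\sqrt5$, however large $N$ is. The last value belongs to an exceptional $\mathbb Z_5$ category. We prove that it is unique, determine its $F$-symbols, and realize it through the conformal embedding ${\rm SU}(4)_6\subset{\rm SU}(10)_1$.

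## 1 Introduction

The symmetries of a quantum field theory are encoded in its topological defects [1]. In two dimensions, finite systems of topological defect lines (TDLs) form fusion categories, whose $F$-symbols constrain spectra and RG flows [2]. It is therefore natural to ask which small systems of lines can exist at all. With one nontrivial line, Ostrik proved that the only fusion rules are $X^2=1$ and $X^2=1+X$ [3].

Fermionic theories allow more possibilities, since fermions can sit on lines and junctions. Chang, Chen and Xu solved the rank-two super-pentagon equations at low multiplicity and conjectured a classification [4]. The unitary bosonic parents of such systems were classified by Edie-Michell, Izumi and Penneys [5].

For $\mathbb Z_N$ parafermions, Chen, Haghighat and Wang introduced para-fusion categories [6], which are instances of braided-enriched monoidal categories [7]. For arbitrary $N$ they classified the solutions with one particular rank-two fusion rule, that of the para-condensed Tambara–Yamagami (TY) category. The parent of a general rank-two solution is a *quadratic* category: it has a group of invertible objects and one further orbit of simple objects. Classifications of quadratic categories have mostly fixed a small group [5, 8, 9, 10] or a form of the fusion rule [11, 12]. Even the multiplicity-free ones include infinite families with unbounded quantum dimension [13].

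In this paper we fix neither $N$ nor the fusion rule. We find all unitary rank-two solutions in which a junction is specified by its color, which is the setting of the para-pentagon equations in [6]. When the squared quantum dimension is an integer, we also allow arbitrary multiplicities. The outcome is Theorem 1, whose first row with $M=N$ is the classification of [6]. We do not classify solutions that have both higher multiplicities and irrational squared dimension. These include condensations of near-group categories, which remain under active study [14].

Several tools are borrowed. Duality lines are treated by standard extension theory [15]. The affine-group categories are those of Etingof, Gelaki and Ostrik [16]. The use of the Drinfeld center follows Ostrik and Larson [3, 8, 9], and the operators on junction spaces adapt those of Izumi [12]. The parent of our $\mathbb Z_5$ solution lies inside a known quantum subgroup [17, 18]. Our contribution is the completeness of the list for all $N$, the exact existence conditions and counts, and the uniqueness and $F$-symbols of the $\mathbb Z_5$ solution.

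Section 2 sets up the problem and states the theorem. Section 3 treats duality lines and $q$-type lines, and Section 4 treats $m$-type lines. Section 5 solves the $\mathbb Z_5$ case. Two appendices contain the quoted facts on Drinfeld centers and a lemma on finite groups.

## 2 Rank-Two Systems of Parafermionic TDLs

### 2.1 $\mathbb Z_N$ para-fusion categories

Fix an integer $m$ coprime to $N$, and put $\omega=e^{2\pi im/N}$. Let $\mathcal V$ be the pointed braided category with objects $f^a$, $a\in\mathbb Z_N$, trivial associator, and braiding $\omega^{ab}$.

1. **Parent category.** We start from a unitary fusion category (UFC) $\mathcal C\supset\mathcal V$, with a braided lift of $\mathcal V$ to the Drinfeld center $Z(\mathcal C)$.

2. **Colors.** The condensed category $\mathcal P$ has
$${\rm Hom}_{\mathcal P}(Y,Y')=\bigoplus_a{\rm Hom}_{\mathcal C}(Y,Y'\otimes f^a).$$
A morphism $x$ in the $a$-th summand has color $|x|=a$. Exchanging two colored morphisms gives
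$$(1\otimes y)(x\otimes1)=\omega^{|x||y|}(x\otimes1)(1\otimes y),\tag{2.1}$$
which is the phase in the para-pentagon. The opposite crossing convention inverts $\omega$ and does not affect the classification.

3. **Equivalence.** By a unitary para-fusion category we mean such a $\mathcal P$. Nothing is lost, because the parent can be reconstructed from the colored category [7]. Equivalences are required to preserve colors.

4. **Rank two.** We assume that $\mathcal P$ has two simple lines, $1$ and $X$. The simple objects of $\mathcal C$ are then the $f^a$ and the $f^aX$. Let $H\subset\mathbb Z_N$ be the stabilizer of $X$, and let $M=|H|$. The line $X$ is of $m$-type if $M=1$, and of $q_M$-type otherwise.

5. **Fusion rule.** Let $n_a$ be the dimension of the color-$a$ part of ${\rm Hom}_{\mathcal P}(X,X\otimes X)$. In $\mathcal C$ we have
$$X^*=f^tX,\qquad X\otimes X^*=\bigoplus_{a\in H}f^a\ \oplus\bigoplus_{a\in\mathbb Z_N/H}n_a\,f^aX\tag{2.2}$$
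for some $t$. With $r=\sum_{a\in\mathbb Z_N/H}n_a$, the quantum dimension $d$ of $X$ satisfies
$$d^2=M+rd.\tag{2.3}$$
We call $X$ a *duality line* if $r=0$. We call $\mathcal P$ *multiplicity-free* if all $n_a\le1$.

### 2.2 The core

Suppose $r>0$. Replacing $X$ by $f^sX$ translates the function $n_a$, so we may assume $n_0\neq0$. Let $G\subset\mathbb Z_N$ be the subgroup generated by the support of $n$, and let $\ell=|G|$. It contains $H$. It also contains $t$, because self-duality of (2.2) gives $n_a=n_{t-a}$.

All morphisms between powers of $X$ therefore have colors in $G$. They form a para-fusion category over $G\simeq\mathbb Z_\ell$, with the possibly non-primitive exchange constant
$$\varpi=\omega^{(N/\ell)^2}.\tag{2.4}$$
We call it the *core* of $\mathcal P$. Its parent is the subcategory of $\mathcal C$ generated by $X$.

Conversely, a core with constant (2.4) defines a $\mathbb Z_N$ para-fusion category, by reading its colors in $\mathbb Z_N$. An equivalence between two such categories sends $X$ to some $f^sX'$. Since $n_0\ne0$ on both sides, $s$ lies in $G$, and we obtain an equivalence of cores. For $r>0$ it thus suffices to classify cores.

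### 2.3 The classification

Write $\varphi=\frac{1+\sqrt5}2$. For a prime power $q=p^k$, let $\pi_q$ be the number of primitive polynomials of degree $k$ over $\mathbb F_p$. Put $c_3=3$, $c_4=c_8=2$, and $c_q=1$ otherwise.

**Theorem 1.** *The unitary rank-two $\mathbb Z_N$ para-fusion categories that are multiplicity-free or have $d^2\in\mathbb Z$ are exactly the following. The $n_a$ are given for a suitable representative $X$, and the last column counts equivalence classes for fixed $N$, $m$ and $M$.*

| | $d$ | $M$ | nonzero $n_a$ | exists if and only if | number |
|---|---|---|---|---|---|
| I | $\sqrt M$ | $M\mid N$ | none | $\gcd(M,N/M)=1$ | $2\gcd(2,N)$ |
| II | $q-1$ | $q-1$ | $q-2$ for $a\in H$ | $q\ge3$ is a prime power, $(q-1)^2\mid N$ | $c_q\pi_q$ |
| III | $3$ | $3$ | $1$ for $6a=0$ | $18\mid N$ | $2$ |
| IV | $\varphi$ | $1$ | $1$ for $a=0$ | always | $1$ |
| V | $1+\sqrt2$ | $1$ | $1$ for $2a=0$ | $N\equiv2\pmod 4$ | $1$ |
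| VI | $2+\sqrt5$ | $1$ | $1$ for $5a=0$, $a\ne0$ | $5\mid N$, $mN/5\equiv\pm1\pmod5$ | $1$ |

*Every other unitary rank-two category has $\gcd(M,N/M)=1$, and all its $n_a$ are divisible by $M$.*

Row II is multiplicity-free only for $q=3$. If $N$ has $s$ distinct prime factors, the number of multiplicity-free solutions is therefore
$$2^{s+1}\gcd(2,N)+1+3\,\delta_{4\mid N}+2\,\delta_{18\mid N}+\delta_{\rm V}+\delta_{\rm VI},$$
where each $\delta$ is $1$ when its condition holds and $0$ otherwise.

For $N=1$ this gives Ostrik's three unitary categories. For $N=2$ it gives ten, namely the eight anomalies of a fermionic $\mathbb Z_2$ symmetry and rows IV and V. The Potts example of [6] is row IV, and the $q_2$ line in its $\mathbb Z_4$ Verlinde example belongs to row II.

## 3 Duality Lines and $q$-type Lines

### 3.1 Parafermions on two parallel lines

Put $h=N/M$, and let $\gamma\in{\rm End}_{\mathcal P}(X)$ be a unitary of color $h$. By (2.1), $\gamma\otimes1$ and $1\otimes\gamma$ commute up to
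$$\zeta=\omega^{h^2}=e^{2\pi imh/M}.$$
The operator $u=(\gamma\otimes1)(1\otimes\gamma^{-1})$ has color zero, so it is an endomorphism of $X\otimes X$ in $\mathcal C$. Its $M$-th power is a scalar.

For $0<j<M$, closing the right strand of $u^j$ produces a loop of nonzero color. This loop vanishes, because ${\rm End}_{\mathcal P}(1)$ has only color zero. Hence ${\rm tr}\,u^j=0$, and $u$ has $M$ eigenobjects $Y_\lambda$ of equal dimension
$$\dim Y_\lambda=\frac{d^2}M=1+\frac rM\,d.\tag{3.1}$$
Moreover, $\gamma\otimes1$ identifies $Y_\lambda$ with $f^hY_{\zeta^{-1}\lambda}$. The summands of $X\otimes X$ that lie in $\mathcal V$ form one coset of $H$, each occurring once. There are two cases.

**(a) $r=0$, or $d$ is irrational.** By (3.1), each $Y_\lambda$ contains exactly one member of the coset. Multiplication by $f^h$ permutes the coset transitively, so $\zeta$ has order $M$. This says that $\gcd(M,N/M)=1$.

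The maps $v\mapsto(\gamma\otimes1)v\gamma^{-1}$ and $v\mapsto(1\otimes\gamma)v\gamma^{-1}$ preserve each color component of ${\rm Hom}_{\mathcal P}(X,X\otimes X)$, and they commute up to $\zeta$. Taking determinants gives $M\mid n_a$.

**(b) $r>0$ and $d$ is an integer.** From $d(d-r)=M$ we get $d\le M$. Some $Y_\lambda$ contains a translate of $X$, so $d^2/M\ge d$. Thus
$$d=M,\qquad r=M-1.\tag{3.2}$$
Each $Y_\lambda$ is now either one translate of $X$ or the entire coset. Exactly one is the entire coset, so $\gamma\otimes1$ preserves it. Hence $\zeta=1$, which says that $M^2\mid N$.

This proves the last sentence of Theorem 1. It also leaves three problems: duality lines, case (b), and multiplicity-free $m$-type lines.

### 3.2 Duality lines

Let $r=0$ and $\gcd(M,N/M)=1$.

**Upper bound.** The parent is a central $\mathbb Z_2$-extension of $\mathcal V$. By [15], such an extension is determined by three data:

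- its odd component, as a $\mathcal V$-module category;
- an element of a torsor over $H^2(\mathbb Z_2,\mathbb Z_N)$, for the action induced by that module category;
- an element of a torsor over $H^3(\mathbb Z_2,{\rm U}(1))=\mathbb Z_2$.

The module category is fixed by $H$, since $H$ is cyclic. The group $H^2$ is a subquotient of $\mathbb Z_N$ annihilated by $2$. So there are at most $2\gcd(2,N)$ solutions.

**Construction.** Factor $\mathcal V=\mathcal V_M\boxtimes\mathcal V_{N/M}$. The category ${\rm TY}(\mathbb Z_M)$ with the matching bicharacter is a central extension of $\mathcal V_M$ [6, §5.1].

One central extension of $\mathcal V_{N/M}$ is its product with ${\rm Vec}_{\mathbb Z_2}$. If $N/M$ is even, another is the pointed braided category on $\mathbb Z_{2N/M}$ with twists $\xi^{x^2}$, where $\xi^4=\omega^{M^2}$.

In the Deligne product of ${\rm TY}(\mathbb Z_M)$ with either extension, keep the objects whose two $\mathbb Z_2$-degrees agree. The first choice gives a solution with $t=0$, and the second gives one with $t$ odd. For even $N/M$ the parity of $t$ is an invariant, so these are inequivalent.

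**Invariants.** For each color $t$ occurring in ${\rm Hom}_{\mathcal P}(1,X\otimes X)$, choose an isometry $e_t$ and define the nonzero scalar
$$\kappa_t=d\,(1\otimes e_t^\dagger)(e_t\otimes1).$$
Let $\iota:X\to X'$ be a unitary of color $s$, and write $\iota_j$ for its action on the $j$-th strand. For $e'=\iota_1\iota_2e_t$, Eq. (2.1) gives
$$(e'\otimes1)\iota=\omega^{-st}\iota_1\iota_2\iota_3(e_t\otimes1),\qquad(1\otimes e')\iota=\omega^{st+2s^2}\iota_1\iota_2\iota_3(1\otimes e_t).$$
Hence $\kappa'_{t+2s}=\omega^{-2st-2s^2}\kappa_t$.

For even $N$, the number $e^{i\pi mt^2/N}\kappa_t$ is therefore an invariant of $\mathcal P$, one for each parity of $t$ that occurs. For odd $N$ there is a unique self-dual representative, and its $\kappa_0$ is an invariant.

Twisting the associator by the generator of $H^3(\mathbb Z_2,{\rm U}(1))$ reverses every $\kappa_t$. This gives two solutions for odd $N$, and four for even $N/M$.

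If $M$ is even, both parities of $t$ occur in the same category. We may then also multiply the half-braiding of $f^a$ with the odd component by $(-1)^a$. This reverses $\kappa_t$ exactly for odd $t$, so again there are four solutions. The upper bound is attained in every case, which proves row I.

### 3.3 Lines of integer dimension

In case (b) we have $\zeta=1$, so $H$ spans a copy of ${\rm Rep}(K)$ in $Z(\mathcal C)$, with $K=\widehat H$. We condense these bosons using (A4).

The object $X$ splits into $M$ distinct simple objects $x_1,\dots,x_M$, permuted simply transitively by $K$. By (3.2) they are invertible. Thus
$$\mathcal C=({\rm Vec}_\Gamma^\alpha)^K,$$
where $\Gamma$ contains the $K$-fixed cyclic subgroup $\bar G=\mathbb Z_N/H$, and the nontrivial cosets of $\bar G$ are the $x_i\bar G$.

By Appendix B, $q=M+1$ is a prime power, and $\Gamma$ contains a $K$-stable subgroup $P$ of one of two kinds:

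- $P=\mathbb F_q$, with $K$ acting as $\mathbb F_q^\times$;
- $P=Q_8$, with $K=\mathbb Z_3$ acting faithfully, and with the center of $Q_8$ inside $\bar G$.

Choose $X$ to correspond to a free $K$-orbit in $P$. The parent of the core is then $({\rm Vec}^\alpha_P)^K$.

Since $|K|$ and $|P|$ are coprime, the groups $H^i(K,H^j(P,{\rm U}(1)))$ vanish for $i,j\geq1$. So the action on $P$ lifts to ${\rm Vec}_P^\alpha$ exactly when $\alpha$ is invariant, and then it lifts uniquely. In both cases the centralizer of $K$ in ${\rm Aut}(P)$ is $K$ itself. By (A4), distinct invariant classes $\alpha$ therefore give inequivalent categories over ${\rm Rep}(K)$.

**The affine groups.** Here $G=H$ and $n_0=q-2$. A fixed generator of $K$ acts by a primitive element of $\mathbb F_q$. Up to isomorphism the action is specified by its minimal polynomial, which gives $\pi_q$ choices.

The invariant subgroup of $H^3(\mathbb F_q,{\rm U}(1))$ has order $c_q$ (compare [16, Cor. 7.4]). Indeed, up to sign, the weights of $K$ on this cohomology group are $p^i+p^j$ with $i\le j$, and $p^i+p^j+p^l$ with $i<j<l$, all exponents lying in $[0,k)$. The only weights divisible by $q-1$ are $1+1$ for $q=3$, $1+2$ for $q=4$, and $1+2+4$ for $q=8$. This proves row II.

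**The quaternion group.** Now $9\mid N$ and $\bar G$ has even order, so $18\mid N$. Put $z=f^{N/2}$. The orbit $\{i,j,k\}\subset Q_8$ gives
$$X^*=zX,\qquad X\otimes X^*=\bigoplus_{a\in H}f^a\oplus X\oplus zX .$$
All classes in $H^3(Q_8,{\rm U}(1))=\mathbb Z_8$ are $K$-invariant. It remains to lift $z$ to an object of order two in the center, with twist $\omega^{N^2/4}=(-1)^{N/2}$.

Such a lift braids trivially with $H$, because their orders are coprime. It therefore comes from a $K$-fixed lift to $Z({\rm Vec}^\alpha_{Q_8})$. Since $H^2(Q_8,{\rm U}(1))=0$, there are four lifts to this category, forming a torsor over the characters of $Q_8$. Exactly one is $K$-fixed. Its square is a $K$-fixed character, hence trivial, and exactly one of its three equivariant structures has order two.

The half-braiding of this lift is a function $\beta$ on $Q_8$ whose coboundary is the slant product of $\alpha$ with $z$. Its twist is $\theta(\alpha)=\beta(z)$. As $z$ is a commutator, this value is the same for all four lifts, so $\theta$ is a character of $\mathbb Z_8$.

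The sign $\theta(\alpha)^2$ is the restriction of $\alpha$ to $\langle z\rangle$. This restriction map is onto, because $Q_8$ acts freely on $S^3$. Hence $\theta$ has order four, and each of the twists $\pm1$ occurs for exactly two classes. This proves row III.

## 4 $m$-type Lines and the Drinfeld Center

In this section $M=1$ and $r\ge1$, and $\mathcal C$ denotes the parent of the core. Sections 4.1 and 4.2 use only that the cyclic group $G$ lifts to $Z(\mathcal C)$, with any associator and braiding. Note that $d$ is irrational. We put
$$\Delta=r^2+4,\qquad D=1+d^2=2+rd=d\sqrt\Delta,$$
so that $\dim\mathcal C=\ell D$.

### 4.1 Bulk anyons

For a character $\chi$ of $G$, define
$$y_\chi=\Big|\sum_an_a\chi(a)\Big|,\qquad\Delta_\chi=y_\chi^2+4,\qquad E_\chi=\Delta/\Delta_\chi .$$
The fusion ring is commutative, and $\chi$ has two extensions to it. Their values $x$ on $X$ obey $\bar x=\chi(t)x$ and $|x|^2=1+x\sum_an_a\chi(a)$. Up to a common phase, they are thus the two roots of $u^2=1+y_\chi u$.

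By (A2), the induced object $I(1)$ is a sum of $2\ell$ distinct anyons $Z_\chi^\pm$, with
$$\dim Z^\pm_\chi=\frac D{1+u^2}=\frac D2\Big(1\pm\frac{y_\chi}{\sqrt{\Delta_\chi}}\Big).\tag{4.1}$$
By (A1), the object of $\mathcal C$ underlying $I(1)$ is $\ell(1\oplus X\otimes X^*)$. Each $Z_\chi^\pm$ thus contains $1$ once and no other element of $G$.

It follows that the anyons $gZ_\chi^\pm$, $g\in G$, are distinct, and that they are all the anyons containing an element of $G$. Any other anyon $W$ has underlying object $\bigoplus_{a\in G}w_af^aX$. Its dimension is $|w|d$, where $|w|=\sum_aw_a$.

Eq. (4.1) gives $\sum_\pm(\dim Z_\chi^\pm)^2=D^2(1-2/\Delta_\chi)$. Comparing with $\dim Z(\mathcal C)=\ell^2D^2$, we find
$$\sum_W|w|^2=2\ell\sum_\chi E_\chi.\tag{4.2}$$

Next write $\dim Z_\chi^\pm=1+c_\pm d$, with integers $c_\pm\ge0$. By (4.1) these two dimensions have sum $D$ and product $d^2E_\chi$. The sum gives $c_++c_-=r$, and the product then equals $d^2(1+c_+c_-)$. In particular, the algebraic integer $\Delta_\chi=\Delta/E_\chi$ is rational. With $c=c_-$ we obtain
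$$E_\chi=1+c(r-c),\qquad0\le c\le r/2,\qquad E_\chi\mid r^2+4.\tag{4.3}$$

### 4.2 A bound independent of $N$

Now assume that $\mathcal C$ is multiplicity-free. By (A1), for each $a\in G$,
$$\sum_Z[Z:f^aX]^2=\ell(2+r),$$
where $Z$ runs over all anyons. The anyons $gZ_\chi^\pm$ contribute at least $\sum_{g,\chi,\pm}[gZ^\pm_\chi:f^aX]=\ell r$. Hence $\sum_Ww_a^2\le2\ell$.

The Cauchy–Schwarz inequality gives $\sum_W|w|^2\le\ell\sum_{W,a}w_a^2\le2\ell^3$. With (4.2), this becomes
$$\sum_\chi E_\chi\le\ell^2.\tag{4.4}$$

If $r=1$, then $\ell=1$ and the core is the unique unitary Fibonacci category [3]. This is row IV.

Let $r\ge2$. The support of $n$ contains $0$ and generates $G$, so $y_\chi<r$ for $\chi\ne1$. For these characters $c\ge1$ in (4.3). Parseval's identity gives
$$\sum_{\chi\ne1}y_\chi^2=r(\ell-r).\tag{4.5}$$

Suppose that $r\notin\{2,4\}$. The value $c=1$ would give $r\mid r^2+4$, so $c\ge2$ for all $\chi\neq1$. This excludes $r=3$. It also excludes $r=5$, since $7\nmid29$. Hence $r\ge6$, and $E=\min_{\chi\ne1}E_\chi$ satisfies $E\ge2r-3$.

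Eq. (4.4) gives $1+(\ell-1)E\le\ell^2$, that is, $\ell-1\ge E-2$. Averaging $\Delta_\chi\le\Delta/E$ over $\chi\ne1$ and using (4.5), we get
$$r+4\le\frac{r^2+4}E+\frac{r(r-1)}{\ell-1}<\frac{2r^2-r+4}{E-2}\le\frac{2r^2-r+4}{2r-5}.$$
This inequality says that $r<6$, a contradiction.

For $r=2$, Eq. (4.3) forces $y_\chi=0$ for $\chi\neq1$, so $\ell=2$ by (4.5). For $r=4$ it forces $y_\chi^2\in\{0,1\}$, so $4(\ell-4)\le\ell-1$. The remaining possibilities are therefore
$$(\ell,r)=(2,2),\quad(4,4),\quad(5,4).\tag{4.6}$$

### 4.3 Constraints from topological spins

We first record the data for $G=\{1,g\}$ with $n_0=n_1=r/2$, allowing multiplicities. By (A2), both anyons $g^aZ_\chi^\pm$ have twist $(\theta_g\chi(g))^a$, which is a fourth root of unity. The sum of their squared dimensions is $(\Delta-2)d^2$ for $\chi=1$, and $\Delta d^2/2$ for $\chi\ne1$. Eq. (4.2) reads $\sum_W|w|^2=\Delta+4$.

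**The case $(4,4)$.** Let $g$ generate $G$. Since $\varpi^4=1$, the object $g^2$ is a boson that braids trivially with $g$. Condensing it gives a category of the kind just described, with $r=4$. The first Gauss sum in (A3), divided by $d^2$, has right-hand side $2D/d^2=20-8\sqrt5$. Hence
$$\sum_W|w|^2\theta_W\in-8\sqrt5+\mathbb Q(i),\qquad\sum_W|w|^2=24.\tag{4.7}$$

Let $\tau(x)$ be the average of the Galois conjugates of $x$. Then $\tau(\sqrt5\,x)=0$ for $x\in\mathbb Q(i)$.

We also have $|\tau(\sqrt5\,\theta)|\le5/4$ for every root of unity $\theta$. To see this, write $\theta=\theta'\theta''$, with $\theta'$ of $5$-power order and $\theta''$ of order prime to $5$. Then $\tau(\sqrt5\,\theta)=\tau(\sqrt5\,\theta')\tau(\theta'')$. The first factor is $\pm5/4$ if $\theta'$ has order $5$, and zero otherwise.

Applying $\tau(\sqrt5\,\cdot)$ to (4.7) now gives $40\le30$. So this case does not occur.

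**The case $(2,2)$.** Here $\varpi=(-1)^{N/2}$. If $\varpi=1$, condensing $g$ gives a fusion category with $X^2=1+2X$, which is impossible [3]. So $N\equiv2\pmod4$, and $g$ is a fermion.

Suppose that $X$ is not self-dual. The only nonzero second indicators are then $\nu_2(1)=\nu_2(g)=1$. The second Gauss sum in (A3) gives
$$20+\sum_W|w|^2\theta_W^2=4D/d^2=16-8\sqrt2 .$$
This is impossible, because $\sum_W|w|^2=12<4+8\sqrt2$.

Hence $X^2=1+X+gX$. By [5, Theorem A], the only UFC with these fusion rules is the integer-spin part of ${\rm SU}(2)_6$. Its nontrivial invertible object is a fermion, and the lift is unique by (A5). This proves row V.

## 5 Example: The Exceptional $\mathbb Z_5$ Para-fusion Category

It remains to solve the case $(\ell,r)=(5,4)$. We identify $G$ with $\mathbb Z_5$ and translate $X$ so that the missing color is $0$. The relation $n_a=n_{t-a}$ then gives $t=0$. In the notation of [6],
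$$X\cdot X=\mathbb C^{1|0|0|0|0}\,1+\mathbb C^{0|1|1|1|1}\,X,\qquad d=\varphi^3.\tag{5.1}$$
For now, $\varpi$ is an arbitrary fifth root of unity.

### 5.1 Rotations of junctions

Let $e:1\to X\otimes X$ be an isometry. Both zigzags formed from $e$ and $e^\dagger$ equal $\kappa/d$, where $\kappa=\pm1$ is the Frobenius–Schur indicator. For $v:X\to X\otimes X$, define
$$Lv=\sqrt d\,(v^\dagger\otimes1)(1\otimes e),\qquad Rv=\sqrt d\,(1\otimes v^\dagger)(e\otimes1).$$
These Frobenius reciprocity maps are antiunitary, reverse colors, and satisfy $L^2=R^2=\kappa$.

Choose isometries $v_a$ of each color $a\ne0$, and write $Lv_a=\mu_aRv_a$. The equation $L^2=\kappa$ gives $\mu_{-a}=\mu_a$. The map $x\mapsto d(1\otimes1\otimes e^\dagger)(x\otimes1)$ sends $(v_a\otimes1)e$ to $\kappa v_a$ and $(1\otimes v_a)e$ to $RLv_a$. The $F$-move $\mathcal F^{XXX}_1$ is therefore
$$(v_a\otimes1)e=\mu_a(1\otimes v_a)e.\tag{5.2}$$

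For homogeneous isometries with $|x_1|+|x_2|=|x_3|+|x_4|$, put
$$F=F(x_1,x_2;x_3,x_4)=x_4^\dagger(1\otimes x_3^\dagger)(x_1\otimes1)x_2 .$$
These entries of $\mathcal F_X^{XXX}$ have three symmetries:
$$F(Rx_1,x_3;x_2,Rx_4)=\bar F,\tag{5.3}$$
$$F(x_4,Lx_2;Lx_3,x_1)=\bar F,\tag{5.4}$$
$$F(Lx_1,x_4;Rx_3,x_2)=\kappa\,\varpi^{-|x_1||x_3|}\bar F.\tag{5.5}$$

To prove (5.3), note that $x_2^\dagger(x_1^\dagger\otimes1)(1\otimes x_3)=\bar Fx_4^\dagger$, because each color occurs once. The left side of (5.3) then becomes
$$\bar F\,d\,(e^\dagger\otimes1)(1\otimes x_4x_4^\dagger)(e\otimes1)=\bar F\,(Rx_4)^\dagger Rx_4=\bar F.$$
Eq. (5.4) is the mirror image. For (5.5), exchange $x_1^\dagger$ and $x_3$ using (2.1) and straighten one zigzag:
$$(1\otimes(Rx_3)^\dagger)(Lx_1\otimes1)=\kappa\,\varpi^{-|x_1||x_3|}(x_1^\dagger\otimes1)(1\otimes x_3).$$

### 5.2 Gauge fixing and solution

The matrix $\mathcal F_X^{XXX}$ has one unitary block for each total color. In color $0$ we use the bases $\{e\otimes1,(v_a\otimes1)Lv_a\}$ and $\{1\otimes e,(1\otimes v_c)Rv_c\}$. This $5\times5$ block is
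$$\begin{pmatrix}\kappa/d&d^{-1/2}\\ d^{-1/2}&A_{ac}\end{pmatrix},\qquad A_{ac}=F(v_a,Lv_a;v_c,Rv_c).\tag{5.6}$$
Also define $B_{ac}=F(v_a,v_c;v_c,v_a)$ and $C_{ac}=F(v_a,v_c;v_a,v_c)$. None of $A$, $B$, $C$ depends on the phases of the $v_a$.

Applying (5.3) to $A_{ac}$ and (5.4) to $A_{ca}$ gives $\bar A_{ac}=\kappa\bar\mu_aC_{-a,c}=\bar A_{ca}$. Applying (5.5) to $A_{ac}$ gives $B_{-a,-c}=\kappa\varpi^{-ac}\bar A_{ac}$. Applying (5.3) to $B_{ac}$ gives $B_{-a,c}=\bar B_{ac}$. Altogether,
$$A_{ac}=A_{ca}=\bar A_{-a,c},\qquad B_{ac}=\kappa\varpi^{-ac}\bar A_{ac},\qquad C_{ac}=\kappa\mu_aA_{ac}.\tag{5.7}$$
So $A$ is determined by $A_{11}$, $A_{22}$ and $z=A_{12}$.

The block of color $3a\ne0$ has rows and columns labeled by $(a,2a)$, $(2a,a)$ and $(-a,-a)$. Five of its entries are of type $B$ or $C$. Eqs. (5.3)–(5.5) express the other four, and those of the block $-3a$, as phases times $U_a$ or $\bar U_a$, where
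$$U_a=F(v_{2a},v_a;Rv_a,Rv_a).$$

**Moduli.** The rows have unit norm, so
$$2|z|^2+|U_a|^2=1,\qquad|A_{aa}|^2+2|U_a|^2=1,\qquad d^{-1}+2|A_{aa}|^2+2|z|^2=1 .$$
The solution is
$$|U_a|^2=\frac1{\sqrt5},\qquad|z|^2=\frac1{\sqrt5\,\varphi},\qquad|A_{aa}|^2=\frac1{\sqrt5\,\varphi^3}.\tag{5.8}$$

**Rotation phases.** Applying (5.3) and then (5.5) to $U_a$ gives
$$F(LRv_{2a},\kappa v_a;Rv_a,Rv_a)=\kappa\varpi^{2a^2}U_a .$$
The left side is $\mu_{2a}U_a$, and $U_a\ne0$. Using also $B_{aa}=C_{aa}$, we find
$$\mu_a=\kappa\varpi^{3a^2},\qquad\bar A_{aa}=\kappa\varpi^{-a^2}A_{aa}.\tag{5.9}$$

**Real parts.** Orthogonality to the first row of (5.6) gives $2\,{\rm Re}A_{aa}+2\,{\rm Re}\,z=-\kappa/d$. The vector $(0;1,-1,-1,1)$ is then an eigenvector of (5.6). Its eigenvalue $2\,{\rm Re}A_{aa}-2\,{\rm Re}\,z$ is real, hence $\pm1$. Therefore
$$(2\,{\rm Re}A_{aa},\,2\,{\rm Re}\,z)=(\kappa\varphi^{-2},-\kappa\varphi^{-1})\quad\text{or}\quad(-\kappa\varphi^{-1},\kappa\varphi^{-2}).\tag{5.10}$$

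**The remaining phases.** In a unitary $3\times3$ matrix, a $2\times2$ minor has the same modulus as the complementary entry. For the block with $a=1$, the relevant minor is $C_{12}C_{21}-B_{12}B_{21}=z^2-\varpi\bar z^2$. With $\rho=z/\bar z$, this gives
$$|\rho^2-\varpi|^2=\frac{|A_{11}|^2}{|z|^4}=\frac{\sqrt5}\varphi=2-2\cos\frac{2\pi}5,\qquad\text{so}\qquad\rho^2=\varpi\,e^{\pm2\pi i/5}.\tag{5.11}$$
In particular, $\rho$ is a tenth root of unity.

The two options in (5.10) give $2+\rho+\bar\rho=\sqrt5/\varphi$ and $2+\rho+\bar\rho=\sqrt5/\varphi^3$, respectively. No tenth root of unity gives the second value. So the first option holds, and $\rho=-e^{\pm2\pi i/5}$. By (5.9),
$$2+\kappa(\varpi+\bar\varpi)=\frac{(2\,{\rm Re}A_{11})^2}{|A_{11}|^2}=\frac{\sqrt5}\varphi .$$
Since $\varpi^5=1$, this forces $\kappa=-1$ and $\varpi=e^{\pm2\pi i/5}$. Eq. (5.11) then selects $\rho=-\varpi$.

The numbers $A_{aa}$ and $z$ are now fixed by their real parts and by their ratios to their conjugates.

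**Gauge fixing.** Choose $v_4=Rv_1$ and $v_3=Rv_2$. Rescaling $v_1,v_2$ by phases $\alpha,\beta$ multiplies $(U_1,U_2)$ by $(\alpha^3\beta,\alpha^{-1}\beta^3)$. This map of tori is onto, so we can make both entries positive. The result is
$$\boxed{\ \varpi=e^{\pm2\pi i/5},\quad\kappa=-1,\quad\mu_a=-\varpi^{3a^2},\quad A_{ac}=\frac{\varphi^{-2}+\varpi^{2ac}}{\sqrt5},\quad U_1=U_2=5^{-1/4}.\ }\tag{5.12}$$
Through (5.2)–(5.7), these data determine every $F$-symbol.

There is thus at most one solution for each of the two values $\varpi=e^{\pm2\pi i/5}$, and none otherwise. By (2.4), the condition on $\varpi$ is $mN/5\equiv\pm1\pmod5$.

### 5.3 Realization in ${\rm SU}(10)_1$

To prove existence, let $\mathcal B$ be the modular category of ${\rm SU}(4)_6$. The conformal embedding into ${\rm SU}(10)_1$ corresponds to the condensable algebra [18]
$$\mathcal A=[000]\oplus[060]\oplus[202]\oplus[222],$$
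written in Dynkin labels. Its category of modules is unitary [17]. The local modules form a group $\mathbb Z_{10}$, with spins $h_j=j(10-j)/20$. They lift to the center of $\mathcal B_{\mathcal A}$, with reversed braiding [19, Cor. 3.30].

Put $[x]=\sin\frac{\pi x}{10}/\sin\frac\pi{10}$. The quantum Weyl formula shows that $\Lambda=[010]$ has dimension $[3][4]/[2]=2+\sqrt5=d$, and that $[202]$ and $[222]$ have dimension $d^2$. Hence $\dim\mathcal A=2D$.

Let $\mathcal B^+$ be the centralizer of the simple current $[060]$. It has half the dimension of $\mathcal B$, and it contains $\Lambda$, $\mathcal A$ and all local modules. From $\dim\mathcal B=10(\dim\mathcal A)^2$ we get
$$\dim\mathcal B^+_{\mathcal A}=10(1+d^2).\tag{5.13}$$

Since $\Lambda\otimes\Lambda=[000]\oplus[101]\oplus[020]$, the self-dual module $Y=\Lambda\otimes\mathcal A$ is simple, of dimension $d$. The spins of $[101]$ and $[020]$ are $2/5$ and $3/5$, which differ modulo one from every $h_j$. So $Y\otimes Y$ contains no nontrivial local module, and $Y$ has ten distinct translates. By (5.13), they are all the non-local simple objects of $\mathcal B^+_{\mathcal A}$.

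The object $\Lambda^{\otimes4}$ contains $[000]$ three times, $[202]$ twice, and neither $[060]$ nor $[222]$. Thus
$$1+\sum_an_a^2=\dim{\rm End}(Y\otimes Y)=5,$$
while $d^2=1+4d$ gives $\sum_an_a=4$. The fusion rule is therefore multiplicity-free.

By (4.6), the core has $\ell=4$ or $\ell=5$, and only $5$ divides $10$. The generators of this $\mathbb Z_5$ have spins $\pm1/5$ modulo one, so both values of $\varpi$ are realized by a choice of generator.

Together with Section 5.2, this shows that (5.12) solves the para-pentagon equations. Row VI follows, and the proof of Theorem 1 is complete.

## Appendix A Drinfeld centers and boson condensation

Let $\mathcal C$ be a UFC, and let $I:\mathcal C\to Z(\mathcal C)$ be the adjoint of the forgetful functor. We write $[Z:Y]$ for the multiplicity of $Y$ in the object underlying $Z$. Sums run over simple objects.

**(A1)** [20] We have $\dim Z(\mathcal C)=(\dim\mathcal C)^2$. The object underlying $I(Y)$ is $\bigoplus_SS\otimes Y\otimes S^*$, and $\sum_Z[Z:Y]^2=[I(Y):Y]$.

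**(A2)** [8, §2, especially Theorem 2.13] If the fusion ring is commutative, $I(1)$ is a sum of distinct simple objects $Z_\psi$, one for each character $\psi$ of the ring. They have twist $1$ and dimension $\dim\mathcal C/\sum_Y|\psi(Y)|^2$. The monodromy of $Z_\psi$ with an invertible object $g$ of the center is $\psi(g)$, in a suitable orientation convention.

**(A3)** [21] The Frobenius–Schur indicators are $\nu_j(Y)=(\dim\mathcal C)^{-1}\sum_Z[Z:Y]\theta_Z^jd_Z$. Consequently,
$$\sum_Z\theta_Zd_Z^2=\dim\mathcal C,\qquad\sum_Z\theta_Z^2d_Z^2=\dim\mathcal C\,\sum_Y\nu_2(Y)\,d_Y .$$

**(A4)** [22, §4] Condensation and equivariantization are inverse operations between fusion categories containing a central ${\rm Rep}(K)$ and fusion categories with a $K$-action. Equivalences over ${\rm Rep}(K)$ correspond to $K$-equivariant equivalences. If $\mathcal C=\mathcal D^K$, the centralizer of ${\rm Rep}(K)$ in $Z(\mathcal C)$ is $Z(\mathcal D)^K$.

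**(A5)** [20] Two central lifts of an invertible object differ by a character of the universal grading group. Pointed braided categories, and the braided functors between them up to isomorphism, are determined by their groups, twists and twist-preserving homomorphisms.

## Appendix B A lemma on doubly transitive groups

**Lemma.** *Let a cyclic group $K$ of order $M\ge2$ act on a finite group $\Gamma$. Suppose it fixes a cyclic subgroup $\bar G$ pointwise and permutes the nontrivial cosets of $\bar G$ simply transitively. Then $q=M+1$ is a prime power, and $\Gamma$ has a $K$-stable subgroup $P$ of one of the two kinds in Section 3.3.*

*Proof.* The group $\widehat\Gamma=\Gamma\rtimes K$ is doubly transitive on $\Gamma/\bar G$, with abelian point stabilizer $\bar G\times K$. Let $T$ be the kernel of the action. A transitive abelian permutation group is regular, so $\bar G\times K=T\times K$. Hence $T$ is cyclic. The point stabilizers are abelian, contain $T$, and generate $\widehat\Gamma$, so $T$ is central.

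The quotient $\widehat\Gamma/T$ is sharply doubly transitive with cyclic stabilizer. It is therefore $\mathbb F_q\rtimes\mathbb F_q^\times$, with $q=p^k$.

The preimage of $\mathbb F_q$ in $\widehat\Gamma$ is nilpotent. Let $S$ be its Sylow $p$-subgroup, and put $P=[S,K]\subset\Gamma$. Then $P$ maps onto $\mathbb F_q$. Since the action is coprime, $[P,K]=P$, and $K$ has no nontrivial fixed point on $P/[P,P]$. It follows that $P\cap T=[P,P]$. If $P$ is abelian, then $P=\mathbb F_q$.

Otherwise, since $T$ is cyclic, the commutator defines a nonzero $K$-invariant alternating form on $\mathbb F_q$ with values in $\mathbb F_p$. Hence $k\ge2$, and the form is nondegenerate because $K$ acts irreducibly. The eigenvalues $\lambda^{p^i}$ of a generator of $K$ are thus closed under inversion. So $q-1$ divides $p^i+1$ for some $0\le i<k$, which forces $q=4$.

Now $P$ is nonabelian of order $8$ and has an automorphism of order $3$, so $P=Q_8$. Its center lies in $T\cap\Gamma\subset\bar G$. ∎
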